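# ESTIMATION OF FINITE MIXING DISTRIBUTIONS WHEN THE COMPONENT DENSITY IS NOT SMOOTH

Claude

*Autonomous unpublished manuscript*

In a location mixture with at most $k$ components, the optimal rate for estimating the mixing distribution is known to be $n^{-1/(4k-2)}$, provided the component density has about $2k$ derivatives. That proviso excludes Laplace mixtures and many others. We find the optimal rate when the characteristic function of the component decays like $|t|^{-\alpha}$. It is $n^{-1/\gamma}$, where $\gamma=\max\{2,\min(4k-2,2\alpha-1)\}$, except at two values of $\alpha$ where logarithmic factors can enter. In particular, the rate for Laplace mixtures is $n^{-1/3}$ for every fixed $k\ge2$. We also give a necessary and sufficient condition for the classical rate to be optimal, obtain local rates, and determine the dependence on $k$ when $k$ grows with $n$.

**1. Introduction.** A finite mixture has finitely many parameters, but they generally cannot be estimated at rate $n^{-1/2}$ uniformly over the model. The difficulty is that components can lie close together. For smooth components its cost is understood: with $k$ components, the minimax $L_1$ error of an estimator of the mixing distribution function is of order $n^{-1/(4k-2)}$.

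The lower bound behind that result rests on a Taylor expansion of the component density to order $2k-1$. No such expansion exists for the Laplace density, for Huber's least favorable density, or for exponential-power densities of low order. Moreover, the conclusion cannot be true for them. An arbitrary mixture of Laplace densities can be deconvolved at rate $n^{-1/5}$, which is faster than the classical rate even when $k=2$. What, then, is the optimal rate for finite mixtures of nonsmooth densities? We know of no previous answer, even for two Laplace components, where the best upper bound known to us is the nonparametric one.

We shall answer this question. Let the characteristic function of the component decay like $|t|^{-\alpha}$. If $\alpha<\frac32$, then root-$n$ consistency holds uniformly, however close the components are. If $\frac32<\alpha<2k-\frac12$, the optimal rate is $n^{-1/(2\alpha-1)}$, which does not involve $k$ and is polynomially faster than both the classical and the nonparametric rate. The classical rate takes over when $\alpha>2k-\frac12$. We also obtain exact rates on the two boundaries, except in the single case $(\alpha,k)=(\frac32,2)$, where our bounds differ by a factor $(\log\log n)^{1/2}$.

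Our starting point is the work of Hall and Lahiri (2008) on distribution estimation in errors-in-variables problems. They integrated a deconvolution kernel, measured smoothness by Fourier tails, and showed that the variance at bandwidth $h$ is of order $n^{-1}h^{1-2\alpha}$. They found that the difficulty of estimation can be concentrated at one point, and noted that the bandwidth should then be smaller near that point than elsewhere. A finite mixture has up to $k$ such points, and their positions are unknown. Searching for them would cost a logarithmic factor. Instead, we let each candidate distribution specify where it is to be examined with a small bandwidth. Monotonicity implies that two candidates can always be told apart using only the examinations that they share. This comparison, Lemma A.2, is the main new step.

Rates for finite mixtures were studied by Chen (1995), Nguyen (2013) and Ho and Nguyen (2016), under differentiability and strong identifiability conditions. Heinrich and Kahn (2018) established the correct global and local minimax rates under such conditions. Wu and Yang (2020) attained them by moment methods, Doss et al. (2023) treated high-dimensional normal mixtures, and Wei, Mukherjee and Nguyen (2023) analyzed general minimum-distance estimators. Le et al. (2026) derived weak limits in strongly identifiable models.

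Nonsmooth components have mainly been treated without a bound on $k$. Following Fan (1991), Dedecker, Fischer and Michel (2015) showed that the $L_1$ rate is then $n^{-1/(2\alpha+1)}$ for $\alpha>\frac12$. Bayesian counterparts for Laplace mixtures were given by Gao and van der Vaart (2016) and Rousseau and Scricciolo (2024). At the other extreme, $k=1$ is the nonregular location problem of Ibragimov and Has'minskii (1981).

We borrow several further tools. The divided-difference argument in Appendix A.3 extends one of Wu and Yang (2020). Data-driven variable bandwidths were developed by Lepski, Mammen and Spokoiny (1997), and an iterated logarithm caused by an unknown scale is familiar from Spokoiny (1996). The median of means goes back to Nemirovsky and Yudin (1983).

## 2. Methodology.

2.1. *Smoothed distribution estimators.* We observe independent variables $X_i=W_i+\delta_i$, $1\le i\le n$, where $W_i$ and $\delta_i$ are independent. The $\delta_i$ have a known, bounded density $f$, with characteristic function $f^{\rm Ft}$. The $W_i$ have an unknown distribution function $F$, supported in $[0,1]$. We identify a distribution function with its measure, so that $X_i$ has density $f*F$.

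Let $\mathcal G_k$ be the class of distributions supported on at most $k$ points of $[0,1]$. For a class $\mathcal G$, put
$$
R_n(\mathcal G)=\inf_{\widehat F}\sup_{F\in\mathcal G}E\|\widehat F-F\|_1,\qquad \|G-F\|_1=\int|G(x)-F(x)|\,dx .
$$
The loss is the Wasserstein distance of order 1, and equals the $L_1$ distance between quantile functions.

Fix an infinitely differentiable probability density $K$ supported in $[0,1]$, and put $S(y)=\int_y^\infty K$. For integers $j\ge1$ and $-6\le l\le2^j+6$, define
$$
F_{jl}=\int S(2^j\theta-l)\,dF(\theta),\qquad\text{so that}\quad F(l2^{-j})\le F_{jl}\le F\{(l+1)2^{-j}\}. \tag{2.1}
$$
Under condition (3.1) below, Appendix A.1 provides functions $g_{jl}$ such that $\widetilde F_{jl}=n^{-1}\sum_ig_{jl}(X_i)$ satisfies
$$
E\widetilde F_{jl}=F_{jl},\qquad \operatorname{var}\widetilde F_{jl}\le Cn^{-1}2^{j(2\alpha-1)}. \tag{2.2}
$$
If $|f^{\rm Ft}(t)|\ge c(1+|t|)^{-\alpha}$ for all $t$, we can obtain $g_{jl}$ by Fourier division. Then $\widetilde F_{jl}$ is essentially Hall and Lahiri's estimator, with bandwidth $2^{-j}$.

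2.2. *Variable-bandwidth estimators.* For a candidate $G$, let
$$
N_j(G)=\{l:\ l2^{-j}\text{ is within }6\cdot2^{-j}\text{ of the support of }G\}.
$$
If $G\in\mathcal G_k$, this set has at most $13\min(k,2^j)$ elements. Define
$$
\Lambda_1(G)=\min_{1\le J\le n}\Big\{2^{1-J}+\sum_{j=1}^J2^{-j}\sum_{l\in N_j(G)}|\widetilde F_{jl}-G_{jl}|\Big\},
$$
and let $\widehat F_1$ minimize $\Lambda_1$ over all finitely supported distributions on $[0,1]$. This estimator does not use $k$.

For $\alpha=\frac32$ we make a modification. Put $J=\lceil\frac12\log_2n\rceil$ and $b=\lceil\log_2(13kJ)\rceil+2$. Form $b$ disjoint blocks of $\lfloor n/b\rfloor$ observations, and let $\bar F_{jl}$ be a median of the block averages of $g_{jl}(X_i)$. Let $\widehat F_2$ minimize, over $\mathcal G_k$,
$$
\Lambda_2(G)=n^{-1/2}+\max_{j\le J}\max_{l\in N_j(G)}2^{-j}|\bar F_{jl}-G_{jl}|.
$$

2.3. *Moment-based estimator.* When $f$ is nearly smooth enough for the classical theory, the bound on the number of atoms must be used more fully. Let $k\ge2$, $r=2k-1$ and $T=n^{1/(4r)}$. For a small constant $\omega>0$, chosen in Appendix A.3, put
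$$
Q(G)=\max_{1\le q\le r}\Big|\frac{n^{-1}\sum_j e^{iq\omega X_j}}{f^{\rm Ft}(q\omega)}-G^{\rm Ft}(q\omega)\Big|.
$$
This controls the first $r$ moments. To estimate the $r$th moment of a tight cluster more accurately, define
$$
I=\int_{-T}^Tt^{2r}|f^{\rm Ft}(t)|^2dt,\qquad A=I^{-1}\int_{-T}^T(|t|^{r+1}+|t|^{2r-1})|f^{\rm Ft}(t)|^2dt,
$$
$$
g(x)=I^{-1}\int_{-T}^T(-it)^re^{itx}\,\overline{f^{\rm Ft}(t)}\,dt,\qquad \psi(y)=Eg(y+\delta_1).
$$
Both $g$ and $\psi$ are real-valued. Let $N(G)$ consist of the multiples of $1/(4T)$ that are within $1/(4T)$ of the smallest atom of $G$; there are at most three. The estimator $\widehat F_3$ minimizes, over $\mathcal G_k$,
$$
\Lambda_3(G)=\{TQ(G)\}^{1/(r-1)}+\Big\{AQ(G)+\sum_{x\in N(G)}\Big|\frac1n\sum_ig(X_i-x)-\int\psi(\theta-x)\,dG(\theta)\Big|\Big\}^{1/r}.
$$

Throughout, "minimize" means "come within $n^{-1}$ of the infimum." For measurability, one may take the first such candidate in an enumeration of those with rational atoms and weights. The bounds below are unaffected, as is seen by comparing with rational candidates converging to $F$.

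## 3. Optimal convergence rates.

3.1. *Function classes.* Let $\alpha>\frac12$. Write $\mathcal F_1(\alpha)$ for the class of bounded densities such that, for some $c>0$, every interval of length $1/c$ contains a set of measure at least $c$ on which
$$
|f^{\rm Ft}(t)|\ge c(1+|t|)^{-\alpha}. \tag{3.1}
$$
Thus, $f^{\rm Ft}$ may have zeros. Let $\mathcal F_2(\alpha)$ be the class of bounded densities for which $|f^{\rm Ft}(t)|\le C(1+|t|)^{-\alpha}$ for all $t$ and some $C$.

Let $\mathcal F_3$ consist of the bounded densities that are bounded away from zero on compact sets, are infinitely differentiable outside some interval $[-B,B]$, and satisfy
$$
\int_{|x|>B+1}\frac{\sup_{0\le\theta\le1}f^{(q)}(x-\theta)^2}{\inf_{0\le\theta\le1}f(x-\theta)}\,dx<\infty\qquad\text{for each }q\ge1. \tag{3.2}
$$
In heuristic terms, the irregularities of $f$ lie in a bounded region where $f$ is positive. This class is used only for lower bounds. Put $\mathcal F(\alpha)=\mathcal F_1(\alpha)\cap\mathcal F_2(\alpha)\cap\mathcal F_3$.

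Constants $c$ and $C$ may depend on $f$ and $\alpha$, and also on $k$ when $k$ is fixed.

3.2. *Upper bounds.* Define $k_n=\min\{k,n^{1/(2\alpha+1)}\}$ and
$$
\rho(n,k)=\begin{cases}k_n^{\alpha-1/2}\,n^{-1/2},&\alpha<\frac32,\\[2pt] (k_n^2/n)^{1/(2\alpha-1)},&\alpha>\frac32.\end{cases}
$$

THEOREM 3.1. *Let $f\in\mathcal F_1(\alpha)$. If $\alpha\ne\frac32$, then, for all $n$ and $k$, and with $C$ depending on neither,*
$$
\sup_{F\in\mathcal G_k}E\|\widehat F_1-F\|_1\le C\rho(n,k). \tag{3.3}
$$
*If $\alpha=\frac32$ and $k$ is fixed, then*
$$
\sup_{F\in\mathcal G_k}E\|\widehat F_2-F\|_1=O\{(n^{-1}\log\log n)^{1/2}\}. \tag{3.4}
$$

When $k\ge n^{1/(2\alpha+1)}$, the bound (3.3) reduces to the nonparametric rate $n^{-1/(2\alpha+1)}$. It is of smaller order whenever $k=o(n^{1/(2\alpha+1)})$.

The next result applies to every bounded density. Its first assertion is essentially known; the others are needed to locate the limits of the classical theory.

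THEOREM 3.2. *Fix $k\ge2$. Then $\sup_{F\in\mathcal G_k}E\|\widehat F_3-F\|_1=O(n^{-1/(4k-2)})$. The order is $o(n^{-1/(4k-2)})$ unless*
$$
\int t^{4k-2}|f^{\rm Ft}(t)|^2\,dt<\infty. \tag{3.5}
$$
*If $f\in\mathcal F_1(\alpha)\cap\mathcal F_2(\alpha)$ with $\alpha=2k-\frac12$, the order is $O\{(n\log n)^{-1/(4k-2)}\}$.*

3.3. *Lower bounds.* The information available for distinguishing two clusters of width $u$, whose moments of order less than $r$ agree, is bounded by a multiple of
$$
V_r(u)=u^{2r}+\int\min(1,|tu|)^{2r}|f^{\rm Ft}(t)|^2dt .
$$
If $f\in\mathcal F_2(\alpha)$, splitting the integral at $|t|=1/u$ gives, for $0<u\le1$,
$$
V_r(u)\le C\begin{cases}u^{2r},&r<\alpha-\frac12,\\ u^{2r}\log(e/u),&r=\alpha-\frac12,\\ u^{2\alpha-1},&r>\alpha-\frac12.\end{cases} \tag{3.6}
$$
The last line explains why the rate stops depending on $k$. Once $r>\alpha-\frac12$, the information comes from the singularities of $f$, and matching more moments does not conceal it.

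THEOREM 3.3. *Fix $k\ge2$ and let $f\in\mathcal F_3$. There is $c>0$ such that $R_n(\mathcal G_k)\ge cn^{-1/2}$, and*
$$
R_n(\mathcal G_k)\ge cu\qquad\text{whenever }0<u\le(2k-1)^{-1}\text{ and }nV_{2k-1}(u)\le c. \tag{3.7}
$$
*If also $f\in\mathcal F_2(\frac32)$ and $k\ge3$, then $R_n(\mathcal G_k)\ge c(n^{-1}\log\log n)^{1/2}$ for all large $n$.*

The dependence on $k$ in (3.3) is optimal as well. Let $k_\alpha$ be the least integer $k\ge2$ for which $4k-2>2\alpha-1$.

THEOREM 3.4. *Let $f\in\mathcal F_2(\alpha)\cap\mathcal F_3$, with $\alpha\neq\frac32$. Then $R_n(\mathcal G_k)\ge c\rho(n,k)$ for all $n\ge1$ and $k\ge k_\alpha$, where $c>0$ depends on neither $n$ nor $k$.*

3.4. *Exact global and local rates.* Theorems 3.1–3.3 and (3.6) combine to give the following result.

COROLLARY 3.5. *Let $f\in\mathcal F(\alpha)$, and fix $k\ge2$. As $n\to\infty$,*
$$
R_n(\mathcal G_k)\asymp\begin{cases}
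n^{-1/2},&\alpha<\frac32,\\
(n^{-1}\log\log n)^{1/2},&\alpha=\frac32,\ k\ge3,\\
n^{-1/(2\alpha-1)},&\frac32<\alpha<2k-\frac12,\\
(n\log n)^{-1/(4k-2)},&\alpha=2k-\frac12,\\
n^{-1/(4k-2)},&\alpha>2k-\frac12.
\end{cases}
$$

If $\alpha=\frac32$ and $k=2$, the risk lies between the first two orders; we have not determined it exactly. The threshold $\frac32$ is the one that Hall and Lahiri (2008) found for root-$n$ estimation of the first absolute moment.

Condition (3.5) implies $V_{2k-1}(u)\le Cu^{4k-2}$. Hence, Theorem 3.2 and (3.7) yield a criterion that needs no assumption of polynomial decay.

COROLLARY 3.6. *Let $f\in\mathcal F_3$ and $k\ge2$. Then $R_n(\mathcal G_k)\asymp n^{-1/(4k-2)}$ if and only if (3.5) holds.*

Convergence is uneven over the model, and is slowest where many atoms can merge. Let $F_0$ have exactly $k_0\le k$ atoms, put $m=k-k_0+1$, and define $\mathcal G_k(F_0,\varepsilon)=\{F\in\mathcal G_k:\|F-F_0\|_1<\varepsilon\}$.

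THEOREM 3.7. *Let $k\ge2$ and $f\in\mathcal F(\alpha)$, with $\alpha\notin\{\frac32,2m-\frac12\}$. For each sufficiently small $\varepsilon>0$,*
$$
R_n\{\mathcal G_k(F_0,\varepsilon)\}\asymp n^{-1/\gamma},\qquad \gamma=\max\{2,\min(4m-2,\,2\alpha-1)\}.
$$

## 4. Examples.

The Laplace density has $f^{\rm Ft}(t)=(1+t^2)^{-1}$. More generally, the symmetrized Gamma density with $\alpha>1$ has $f^{\rm Ft}(t)=(1+t^2)^{-\alpha/2}$. For the density proportional to $\exp(-|x|^\beta)$, where $\beta>0$ is not an even integer, $f^{\rm Ft}(t)$ is asymptotic to a nonzero multiple of $|t|^{-\beta-1}$.

Huber's density is normal on an interval $[-a,a]$ and has exponential tails. Its second derivative jumps at $\pm a$, and so $f^{\rm Ft}(t)=Ct^{-3}\sin(at)+O(t^{-4})$ with $C\ne0$. This example needs the allowance for zeros in (3.1). All of these densities satisfy (3.2), and Table 1 lists the resulting rates.

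TABLE 1. *Values of $\gamma$ for which the minimax risk is of order $n^{-1/\gamma}$*

| Component | $\alpha$ | $k=2$ | $k=3$ | Fixed $k\ge4$ | $k$ unrestricted |
|---|---|---|---|---|---|
| $\exp(-\lvert x\rvert^{1/4})$ | 5/4 | 2 | 2 | 2 | 7/2 |
| Laplace | 2 | 3 | 3 | 3 | 5 |
| Huber | 3 | 5 | 5 | 5 | 7 |
| Symmetrized Gamma | 6 | 6 | 10 | 11 | 13 |

For Laplace components, Theorems 3.1 and 3.4 give
$$
R_n(\mathcal G_k)\asymp\min\{(k^2/n)^{1/3},\,n^{-1/5}\},
$$
uniformly in $n$ and $k\ge2$, and $\widehat F_1$ attains this order without knowing $k$.

The upper bounds also cover uniform, triangular and one-sided exponential components. These are not in $\mathcal F_3$, and Theorems 3.3 and 3.4 are not asserted for them. We do not address efficient computation of the estimators.

## APPENDIX

**A.1. Construction of $g_{jl}$.** We use the theorem of Logvinenko and Sereda (1974); see also Kovrijkine (2001). Suppose a measurable set $\mathcal E$ meets every interval of length $1/c$ in measure at least $c$. The theorem states that, for each $a>0$, there is $C$ such that $\int|v|^2\le C\int_{\mathcal E}|v|^2$ for all $v\in L_2$ whose Fourier transform is supported in $[-a,a]$.

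LEMMA A.1. *Let $f\in\mathcal F_1(\alpha)$. For each real Schwartz function $\phi$ there is a real $g_\phi\in L_2$ such that $Eg_\phi(\theta+\delta_1)=\phi(\theta)$ for all $\theta\in[0,1]$, and*
$$
\|g_\phi\|_2^2\le C\int|\phi^{\rm Ft}(t)|^2(1+|t|)^{2\alpha}dt. \tag{A.1}
$$

PROOF. Let $w$ be the convolution of $(1+|t|)^{-\alpha}$ with a nonnegative, nonzero Schwartz function whose Fourier transform has compact support. Then $w(t)\asymp(1+|t|)^{-\alpha}$, and $w\in L_2$.

If $\nu$ is a finitely supported signed measure on $[0,1]$, the Fourier transform of $w\nu^{\rm Ft}$ is supported in an interval not depending on $\nu$. Take $\mathcal E$ to be the set where (3.1) holds. Then
$$
\int|\nu^{\rm Ft}|^2(1+|t|)^{-2\alpha}dt\le C\int_{\mathcal E}|\nu^{\rm Ft}|^2w^2\le C\|f*\nu\|_2^2 .
$$
By Fourier inversion and the Cauchy–Schwarz inequality, the linear map $f*\nu\mapsto\int\phi\,d\nu$ is therefore well defined, and its squared norm is at most the right-hand side of (A.1). The Riesz representation theorem supplies $g_\phi$. Taking $\nu$ to be a point mass gives the required identity. ∎

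Let $g_{jl}=g_\phi$, with $\phi(\theta)=S(2^j\theta-l)-S(\theta+5)$. This function is supported in $[-5,5]$, is bounded by 1, and equals $S(2^j\theta-l)$ on $[0,1]$. On differentiating it we find that
$$
|\phi^{\rm Ft}(t)|\le\min\big[10,\ |t|^{-1}\{|K^{\rm Ft}(2^{-j}t)|+|K^{\rm Ft}(t)|\}\big].
$$
Since $\alpha>\frac12$, (A.1) gives $\|g_{jl}\|_2^2\le C2^{j(2\alpha-1)}$. The density of $X_i$ is bounded by $\sup f$, and (2.2) follows.

**A.2. Proof of Theorem 3.1.** For distributions $F$ and $G$ on $[0,1]$, write $M_j=N_j(F)\cap N_j(G)$.

LEMMA A.2. *For each $J\ge1$,*
$$
\|F-G\|_1\le2^{2-J}+2\sum_{j=1}^J2^{-j}\sum_{l\in M_j}|F_{jl}-G_{jl}|. \tag{A.2}
$$
*If $F,G\in\mathcal G_k$, then also*
$$
\|F-G\|_1\le16k\Big\{2^{-J}+\max_{j\le J}\max_{l\in M_j}2^{-j}|F_{jl}-G_{jl}|\Big\}. \tag{A.3}
$$

PROOF. Let $x\in[0,1)$, $h=2^{-j}$ and $l=\lfloor x/h\rfloor$. By (2.1),
$$
F_{j,l-1}\le F(x)\le F_{j,l+1},\qquad G(x-2h)\le G_{j,l-1},\qquad G_{j,l+1}\le G(x+2h).
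$$
Therefore,
$$
|F(x)-G(x)|\le\max_\pm|F_{j,l\pm1}-G_{j,l\pm1}|+G(x+2h)-G(x-2h). \tag{A.4}
$$
By symmetry, the increment of $G$ here may be replaced by that of $F$.

Let $d(x)\le1$ be the larger of the distances from $x$ to the two supports. If $d(x)>2^{1-J}$, take $j$ to be the least integer with $2^{1-j}<d(x)$. Then $2\le j\le J$. One of $F$ and $G$ is constant on $[x-2h,x+2h]$, so (A.4) holds without the increment. If $d(x)\le2^{1-J}$, take $j=J$.

In both cases $d(x)\le4h$ and $|(l\pm1)h-x|\le2h$. Hence, $l\pm1\in M_j$. Now integrate over $x$. Each index pair is used on a set of measure at most $2\cdot2^{-j}$, and the increments at level $J$ have integral at most $2^{2-J}$. This proves (A.2).

If $F,G\in\mathcal G_k$, then $F-G$ is constant on each of at most $2k-1$ gaps between consecutive atoms, and vanishes elsewhere. A gap with midpoint $x$ has length at most $2d(x)$. If $d(x)\le2^{1-J}$, it contributes at most $2^{2-J}$ to $\|F-G\|_1$. Otherwise it contributes at most $8\cdot2^{-j}\max_\pm|F_{j,l\pm1}-G_{j,l\pm1}|$. This proves (A.3). ∎

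Apply (A.2) with the smaller of the two values of $J$ that attain $\Lambda_1(F)$ and $\Lambda_1(G)$, and insert $\widetilde F_{jl}$ using the triangle inequality. Every index in $M_j$ occurs in both criteria, so $\|F-G\|_1\le2\{\Lambda_1(F)+\Lambda_1(G)\}$. Taking $G=\widehat F_1$ gives
$$
E\|\widehat F_1-F\|_1\le4E\Lambda_1(F)+2n^{-1}. \tag{A.5}
$$
The sets $N_j(F)$ are nonrandom. Thus, by (2.2), for $F\in\mathcal G_k$ and each $J\le n$,
$$
E\Lambda_1(F)\le2^{1-J}+Cn^{-1/2}\sum_{j\le J}2^{j(\alpha-3/2)}\min(k,2^j).
$$

Write $\rho=\rho(n,k)$, and take $J=1+\lfloor\log_2(1/\rho)\rfloor$. The sum is bounded by

- $C\rho^{1/2-\alpha}$, if $k>n^{1/(2\alpha+1)}$;
- $Ck^{\alpha-1/2}$, if $k\le n^{1/(2\alpha+1)}$ and $\alpha<\frac32$;
- $Ck\rho^{3/2-\alpha}$, if $k\le n^{1/(2\alpha+1)}$ and $\alpha>\frac32$.

Each bound equals $Cn^{1/2}\rho$ in its own case. This proves (3.3).

Now let $\alpha=\frac32$. By (A.3) and the argument for (A.5), it suffices to bound $E\Lambda_2(F)$. After multiplication by $2^{-j}$, each block average has standard deviation at most $s=C(b/n)^{1/2}$. The median can err by more than $zs$ only if at least half the block averages do. By Chebyshev's inequality and independence, this has probability at most $2^bz^{-b}$.

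At most $13kJ\le2^b$ index pairs occur in $\Lambda_2(F)$. Hence, for $z\ge4$, the maximum in $\Lambda_2(F)$ exceeds $zs$ with probability at most $(4/z)^b\le(4/z)^2$. Its expectation is therefore $O(s)$. Since $b=O(\log\log n)$, (3.4) follows. ∎

**A.3. Proof of Theorem 3.2.** Let $F,G\in\mathcal G_k$ and $\nu=F-G$. Denote their combined atoms by $t_1<\dots<t_p$, where $p\le r+1$. Put
$$
\pi_q(\theta)=\prod_{a\le q}(\theta-t_a),\qquad \mu_q=\int\theta^q\,d\nu,\qquad M=\max_{1\le q\le r}|\mu_q|.
$$
Since $\nu$ has total mass zero, Newton's interpolation formula gives, for any function $\phi$,
$$
\int\phi\,d\nu=\sum_{q=1}^{p-1}\phi[t_1,\dots,t_{q+1}]\int\pi_q\,d\nu,\qquad\Big|\int\pi_q\,d\nu\Big|\le2^qM. \tag{A.6}
$$
Brackets denote divided differences. If $\phi$ is real and smooth, the $q$th divided difference equals $\phi^{(q)}(\xi)/q!$ for some $\xi\in[t_1,t_p]$.

*Step 1: Control of moments.* Let $r\omega\le1$ and $1\le q\le r$. The difference between $e^{iq\omega\theta}$ and its Taylor polynomial of degree $r$ has its first $r$ derivatives bounded by $C\omega^{r+1}$ on $[0,1]$. By (A.6),
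$$
\Big|\sum_{a=1}^r\frac{(iq\omega)^a}{a!}\mu_a\Big|\le|\nu^{\rm Ft}(q\omega)|+C\omega^{r+1}M.
$$
The matrix $(q^a)_{1\le q,a\le r}$ is invertible, so
$$
M\le C\omega^{-r}\max_q|\nu^{\rm Ft}(q\omega)|+C\omega M,
$$
with $C$ depending only on $k$. Fix $\omega$ so small that $C\omega\le\frac12$ and $f^{\rm Ft}$ has no zero in $[0,r\omega]$. Then
$$
M\le C\{Q(F)+Q(G)\}. \tag{A.7}
$$
If $F$ is the true distribution, then $EQ(F)\le Cn^{-1/2}$.

*Step 2: The contribution of one gap.* Fix $i<p$, and put $y=t_{i+1}-t_i$ and $v=F(t_i)-G(t_i)$. This gap contributes $y|v|$ to $\|F-G\|_1$. Since $|v|\le1$, we have, for $s\ge1$ and any $H>0$,
$$
|v|\le Hy^{-s}\quad\Longrightarrow\quad y|v|\le H^{1/s}. \tag{A.8}
$$

Take $\phi$ in (A.6) to be the indicator of $\{t_1,\dots,t_i\}$, and let $L_q=\min\{t_{a+q}-t_a:a\le i<a+q\}$. Then $y\le L_q\le1$. A divided difference of $\phi$ of positive order vanishes unless its nodes straddle the gap. The recursion for divided differences therefore bounds those of order $q$ by $2^q/(L_1\cdots L_q)$. Thus,
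$$
|v|\le\sum_{q=1}^{p-1}\frac{2^q}{L_1\cdots L_q}\Big|\int\pi_q\,d\nu\Big|. \tag{A.9}
$$

Suppose that $p\le r$, or that $p=r+1$ and $L_r=t_p-t_1\ge1/(4T)$. Then $|v|\le CTMy^{-(r-1)}$, and (A.8) gives
$$
\|F-G\|_1\le C(TM)^{1/(r-1)}. \tag{A.10}
$$

*Step 3: A tight cluster.* In the remaining case, $p=r+1$ and $t_p-t_1<1/(4T)$. Separating the last term in (A.9), and using (A.8), we obtain
$$
\|F-G\|_1\le C\Big\{M^{1/(r-1)}+\Big|\int\pi_r\,d\nu\Big|^{1/r}\Big\}. \tag{A.11}
$$
Let $x$ be a multiple of $1/(4T)$ nearest to the midpoint of the smallest atoms of $F$ and $G$. Then $x\in N(F)\cap N(G)$, and every $t_a$ is within $1/(2T)$ of $x$.

The formula $\psi(z)=I^{-1}\int_{-T}^T(-it)^re^{itz}|f^{\rm Ft}(t)|^2dt$ shows that
$$
\psi^{(r)}(0)=1,\qquad|\psi^{(r+1)}|\le T,\qquad|\psi^{(q)}|\le A\quad\text{for }1\le q<r.
$$
Hence, the divided difference of order $r$ of $\psi(\cdot-x)$ at the $t_a$ is at least $1/(2\,r!)$. By (A.6),
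$$
\Big|\int\pi_r\,d\nu\Big|\le C\Big\{\Big|\int\psi(\theta-x)\,d\nu(\theta)\Big|+AM\Big\}. \tag{A.12}
$$
Results (A.7) and (A.10)–(A.12) show that, in every case, $\|F-G\|_1\le C\{\Lambda_3(F)+\Lambda_3(G)\}$.

*Step 4: The risk.* The variable $g(X_i-x)$ has mean $\int\psi(\theta-x)\,dF(\theta)$. Its variance is at most $\|g\|_2^2\sup f=2\pi I^{-1}\sup f$. Arguing as for (A.5), and using Jensen's inequality,
$$
E\|\widehat F_3-F\|_1\le C(Tn^{-1/2})^{1/(r-1)}+Cn^{-1/(2r)}(A+I^{-1/2})^{1/r}+Cn^{-1}.
$$
The first term equals $Cn^{-1/(2r)}n^{-1/\{4r(r-1)\}}$, and so is negligible for all three assertions.

As $T\ge1$, $I$ is bounded away from zero. Splitting the integral defining $A$ at $|t|=z\ge1$ gives $A\le C(z)/I+2/z$. Hence, $A$ is bounded, which proves the first assertion. If (3.5) fails, then $I\to\infty$ and $A\to0$, which proves the second.

Finally, let $\alpha=r+\frac12$. Then (3.1) gives $I\ge c\log n$ for large $n$, and membership of $\mathcal F_2(\alpha)$ gives $A\le C/I$. This proves the third assertion. ∎

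**A.4. Proof of Theorem 3.3.** Let $e_\theta$ denote unit mass at $\theta$. For $[y,y+ru]\subseteq[0,1]$, put $\nu_{r,y,u}=\sum_{a=0}^r(-1)^a\binom rae_{y+au}$.

LEMMA A.3. *If $f\in\mathcal F_3$, then $\int(f*\nu_{r,y,u})^2/(f*G)\le CV_r(u)$ for every distribution $G$ on $[0,1]$, with $C$ depending only on $f$ and $r$.*

PROOF. We have $f*G(x)\ge\inf_{0\le\theta\le1}f(x-\theta)$, which is bounded away from zero for $|x|\le B+1$. By Plancherel's identity, this region contributes at most $C\int|e^{itu}-1|^{2r}|f^{\rm Ft}(t)|^2dt$. For $|x|>B+1$ we have $|f*\nu_{r,y,u}(x)|\le u^r\sup_{0\le\theta\le1}|f^{(r)}(x-\theta)|$, and (3.2) applies. ∎

We use Assouad's lemma in the following form; see Tsybakov (2009), Section 2.7. Let $F_\tau$, $\tau\in\{0,1\}^L$, be distributions. Suppose there are $L$ disjoint intervals such that, on the $a$th, $F_\tau$ depends only on $\tau_a$, and its two versions are at least $s$ apart in $L_1$. Suppose also that $\chi^2(f*F_\tau,f*F_{\tau'})\le n^{-1}\log2$ whenever $\tau$ and $\tau'$ differ in one coordinate. The corresponding sample distributions are then within $\frac12$ in total variation, and the maximum risk of any estimator is at least $Ls/4$. The case $L=1$ is the two-point bound.

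To obtain the bound $cn^{-1/2}$, take a distribution with two fixed atoms and transfer mass $cn^{-1/2}$ between them. The $\chi^2$ distance is at most $Cc^2/n$, and convolution does not increase it.

For (3.7), let $r=2k-1$. Let $P^0_{y,u}$ and $P^1_{y,u}$ be the positive and negative parts of $2^{1-r}\nu_{r,y,u}$. Each is a probability distribution with $k$ atoms. Their supports are at distance $u$, so $\|P^0_{y,u}-P^1_{y,u}\|_1\ge u$. Lemma A.3 and the two-point bound, with $y=0$, give (3.7).

For the last assertion, put $L=\lfloor\frac14\log_4n\rfloor$, $w=c(n^{-1}\log L)^{1/2}$ and $u_j=4^{-j}$. Define $F^{(0)}=e_{1/2}$ and
$$
F^{(j)}=(1-2w/u_j)\,e_{1/2}+(w/u_j)(e_{1/2-u_j}+e_{1/2+u_j}),\qquad1\le j\le L.
$$
These belong to $\mathcal G_3$ for large $n$. By Lemma A.3 with $r=2$, and (3.6),
$$
\chi^2(f*F^{(j)},f*F^{(0)})\le C(w/u_j)^2u_j^2=Cw^2.
$$
For small $c$, the Kullback–Leibler divergence of each sample distribution from that under $F^{(0)}$ is thus at most $\frac1{10}\log L$.

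We have $\|F^{(j)}-F^{(0)}\|_1=2w$. For $1\le j<j'$, the 1-Lipschitz function $\min(|\theta-\frac12|,u_{j'})$ has mean $2w$ under $F^{(j')}$, and mean at most $w/2$ under $F^{(j)}$. Hence, all pairs are at least $w$ apart. Theorem 2.5 of Tsybakov (2009) states that this separation, together with the divergence bound, forces an error of at least $w/2$ with probability bounded away from zero. Since $\log L\asymp\log\log n$, the proof is complete. ∎

**A.5. Proof of Theorem 3.4.** Put $L=\max(1,\lfloor k_n/k_\alpha\rfloor)$. Then $L\asymp k_n$, $Lk_\alpha\le k$ and $L^{2\alpha+1}\le n$. Divide $[0,1)$ into $L$ equal cells, with left endpoints $y_a$. We give each cell mass $1/L$, so that the distribution function on a cell depends only on the arrangement within it.

If $\alpha>\frac32$, take $r=2k_\alpha-1$, $u=c(L^2/n)^{1/(2\alpha-1)}$ and
$$
F_\tau=L^{-1}\sum_aP^{\tau_a}_{y_a,u}.
$$
For small $c$ we have $ru<1/L$. Since $r>\alpha-\frac12$, Lemma A.3 and (3.6) bound the $\chi^2$ distance between neighbors by $CL^{-2}u^{2\alpha-1}$, which is at most $n^{-1}\log2$ for small $c$. Assouad's lemma applies with $s=u/L$, and gives the lower bound $u/4\asymp\rho(n,k)$.

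If $\alpha<\frac32$, take $u=1/(2L)$ and $\lambda=c(L^{2\alpha+1}/n)^{1/2}$. Place masses $(1\pm\lambda)/(2L)$ and $(1\mp\lambda)/(2L)$ at $y_a$ and $y_a+u$, with signs determined by $\tau_a$. Lemma A.3, with $r=1>\alpha-\frac12$, bounds the $\chi^2$ distance between neighbors by $C\lambda^2L^{-2\alpha-1}=Cc^2/n$. Now $s=\lambda u/L$, and the lower bound is $\lambda u/4\asymp\rho(n,k)$. ∎

**A.6. Proof of Theorem 3.7.** Choose $\eta\in(0,1]$ so that distinct atoms of $F_0$ are at least $3\eta$ apart. Let $p_0$ be its smallest weight, and take $\varepsilon<p_0\eta$. Each $F\in\mathcal G_k(F_0,\varepsilon)$ has an atom at distance less than $\eta$ from each atom of $F_0$. An interval shorter than $\eta$ meets at most one of these $k_0$ neighborhoods, and so contains at most $m$ atoms of $F$.

For two members of the class, we therefore have $L_q\ge\eta$ in (A.9) whenever $q\ge2m$. Hence, $|v|\le CMy^{-(2m-1)}$. By (A.7) and (A.8),
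$$
\|F-G\|_1\le C\{Q(F)+Q(G)\}^{1/(2m-1)}.
$$
Minimizing $Q$ over the class gives risk $O(n^{-1/(4m-2)})$. Theorem 3.1 gives risk $O(n^{-1/\max(2,2\alpha-1)})$. The smaller of these orders is $n^{-1/\gamma}$.

For the lower bound, the class contains a distribution with at least two atoms, since $k\ge2$. Perturbing its weights gives the bound $cn^{-1/2}$.

Next, take $r=2m-1$. Replace one atom of $F_0$ by $P^0_{y,u}$ or $P^1_{y,u}$, keeping its total weight, where $[y,y+ru]\subseteq[0,1]$ contains that atom. The two resulting distributions have at most $k$ atoms, belong to the class for small $u$, and are at least $p_0u$ apart. By Lemma A.3 and (3.6), the two-point bound applies with $u=cn^{-1/\min(4m-2,\,2\alpha-1)}$. The larger of the two lower bounds is of order $n^{-1/\gamma}$. ∎

## REFERENCES

CHEN, J. (1995). Optimal rate of convergence for finite mixture models. *Ann. Statist.* **23** 221–233.

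DEDECKER, J., FISCHER, A. and MICHEL, B. (2015). Improved rates for Wasserstein deconvolution with ordinary smooth error in dimension one. *Electron. J. Stat.* **9** 234–265.

DOSS, N., WU, Y., YANG, P. and ZHOU, H. H. (2023). Optimal estimation of high-dimensional Gaussian location mixtures. *Ann. Statist.* **51** 62–95.

FAN, J. (1991). On the optimal rates of convergence for nonparametric deconvolution problems. *Ann. Statist.* **19** 1257–1272.

GAO, F. and VAN DER VAART, A. (2016). Posterior contraction rates for deconvolution of Dirichlet–Laplace mixtures. *Electron. J. Stat.* **10** 608–627.

HALL, P. and LAHIRI, S. N. (2008). Estimation of distributions, moments and quantiles in deconvolution problems. *Ann. Statist.* **36** 2110–2134.

HEINRICH, P. and KAHN, J. (2018). Strong identifiability and optimal minimax rates for finite mixture estimation. *Ann. Statist.* **46** 2844–2870.

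HO, N. and NGUYEN, X. (2016). On strong identifiability and convergence rates of parameter estimation in finite mixtures. *Electron. J. Stat.* **10** 271–307.

IBRAGIMOV, I. A. and HAS'MINSKII, R. Z. (1981). *Statistical Estimation: Asymptotic Theory*. Springer, New York.

KOVRIJKINE, O. (2001). Some results related to the Logvinenko–Sereda theorem. *Proc. Amer. Math. Soc.* **129** 3037–3047.

LE, D., PHAM, T., RINALDO, A. and HO, N. (2026). Weak limits of parameter estimation in strongly identifiable mixture models. arXiv:2610.25857.

LEPSKI, O. V., MAMMEN, E. and SPOKOINY, V. G. (1997). Optimal spatial adaptation to inhomogeneous smoothness: An approach based on kernel estimates with variable bandwidth selectors. *Ann. Statist.* **25** 929–947.

LOGVINENKO, V. N. and SEREDA, JU. F. (1974). Equivalent norms in spaces of entire functions of exponential type. *Teor. Funkcii Funkcional. Anal. i Prilozhen.* **20** 102–111.

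NEMIROVSKY, A. S. and YUDIN, D. B. (1983). *Problem Complexity and Method Efficiency in Optimization*. Wiley, New York.

NGUYEN, X. (2013). Convergence of latent mixing measures in finite and infinite mixture models. *Ann. Statist.* **41** 370–400.

ROUSSEAU, J. and SCRICCIOLO, C. (2024). Wasserstein convergence in Bayesian and frequentist deconvolution models. *Ann. Statist.* **52** 1691–1715.

SPOKOINY, V. G. (1996). Adaptive hypothesis testing using wavelets. *Ann. Statist.* **24** 2477–2498.

TSYBAKOV, A. B. (2009). *Introduction to Nonparametric Estimation*. Springer, New York.

WEI, Y., MUKHERJEE, S. and NGUYEN, X. (2023). Minimum $\Phi$-distance estimators for finite mixing measures. arXiv:2304.10052.

WU, Y. and YANG, P. (2020). Optimal estimation of Gaussian mixtures via denoised method of moments. *Ann. Statist.* **48** 1981–2007.
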